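\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\zg}{\mathring{g}}
\newcommand{\zn}{\mathring{\nabla}}
\newcommand{\bg}{\bar{g}}
\newcommand{\lp}{\langle}
\newcommand{\rp}{\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\Rk}{\medskip\noindent{\em Remark.} }
\newcommand{\Def}{\medskip\noindent{\em Definition.} }

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}

\begin{document}

\title{\sc A Short Proof of the Positive Mass Theorem for Asymptotic SUSY Compactifications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Dai's positive mass theorem, including the equality case, for spin manifolds asymptotic to the product of a Euclidean space and a compact manifold with a parallel spinor. No Dirac equation is solved, no spinorial boundary term is evaluated, and no splitting theorem is used.
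\end{abstract}

The total mass of an isolated system in general relativity can be read off from its gravitational field at large distances. On a spatial slice whose metric tends to the Euclidean one like $r^{-\tau}$, it is given by the flux integral of Arnowitt, Deser and Misner \cite{ADM}. Its sign is controlled by the scalar curvature $R$ of the slice \cite{SY1}, \cite{Wi}, \cite{PT}.

\begin{theo}[Schoen-Yau, Witten]
A complete asymptotically flat spin manifold with dimension $n\geq 3$, order $\tau>\frac{n-2}{2}$ and $R\geq 0$ has nonnegative mass. Euclidean space is the only such manifold with zero mass.
\end{theo}

String theory calls for a version with a compact internal factor. Prompted by the examples of negative energy density in \cite{HHM}, Dai \cite{D} proved one in the following setting.

Let $(X,g_X)$ be a closed simply connected spin manifold with a nonzero parallel spinor, for instance a simply connected Calabi-Yau manifold. On $\RR^k\times X$ put $\zg=g_{\RR^k}+g_X$ and $r(x,y)=|x|$, and let $\zn$ be the Levi-Civita connection of $\zg$. We call a metric $g$ on $M_\infty=\{r\geq r_0\}\subset\RR^k\times X$ {\em admissible} (of order $\tau$) if $h=g-\zg$ satisfies
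\begin{equation}\label{decay}
|h|+r\,|\zn h|+r^2\,|\zn\zn h|\leq Cr^{-\tau}.
\end{equation}
A complete connected manifold $(M^n,g)$ has {\em asymptotic SUSY compactification} if it is the union of a compact set $M_0$ and a copy of $M_\infty$ on which $g$ is admissible. In a $\zg$-orthonormal frame $e_a$, with repeated indices summed, set
\[
U(g)=(\zn_bg_{ab}-\zn_ag_{bb})\,e_a,\qquad
F_g(\rho)=\int_{\{r=\rho\}}\zg(U(g),\partial_r)\,d\sigma_{\zg}.
\]
With $\omega_k$ the volume of the unit sphere $S^{k-1}$, the mass of \cite{D} is
\begin{equation}\label{mass}
m(g)=\lim_{\rho\to\infty}\frac{F_g(\rho)}{4\omega_k\vol(X)} .
\end{equation}

\begin{theo}[Dai]\label{main}
Let $(M,g)$ be a spin manifold with asymptotic SUSY compactification, where $k\geq3$ and $\tau>\frac{k-2}{2}$. Assume $R\geq0$. Then the limit $m(g)$ exists in $[0,+\infty]$, and it vanishes exactly when $(M,g)$ is isometric to $(\RR^k\times X,\zg)$.
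\end{theo}

\noindent{\em Remark.} We assume neither that $R$ is integrable nor that $m(g)$ is independent of the chart at infinity. Further ends, and fibers that are not simply connected, are treated in Section 5.

\medskip
Dai follows Witten's method. He produces a harmonic spinor with the fibered boundary calculus of Mazzeo and Melrose, identifies its boundary term with the mass, and appeals to the Cheeger-Gromoll theorem for rigidity. Dai and Sun \cite{DS} later gave a proof by compactification, which rests on Green's function asymptotics and does not cover $G_2$ factors. The shortest route we know from the literature replaces the fibered boundary calculus by the Hilbert space method of Reula \cite{Re} and Bartnik-Chru\'sciel \cite{BC}. (For Witten's argument with circle and torus fibers, see \cite{Mi}, \cite{BCH}.) On that route one still has to prove a Hardy inequality, solve the Dirac equation in a completed space, compute the boundary term by Clifford algebra, and check that the correction to the spinor does not contribute to it. For rigidity one must then split off $\RR^k$ and identify the remaining factor.

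We replace these steps by three observations.
\begin{enumerate}
\item It suffices to make $\|D\phi\|_{L^2}$ small, and compactly supported corrections achieve this. So our spinors are known explicitly near infinity.
\item If the metric is cut off to the model across a distant annulus, such a spinor becomes parallel near infinity and has no boundary term. The mass appears instead as the scalar curvature created in the annulus.
\item Zero mass gives a parallel vector field whose flow carries a point to infinity. Hence $M$ is isometric to its own limit at infinity, which is $\RR^k\times X$.
\end{enumerate}
The converse in the equality case comes from exchanging the roles of $g$ and $\zg$.

Several ingredients are borrowed. The use of the Lichnerowicz formula and of spinor bilinears is Witten's, and starting from a parallel spinor on $X$ is Dai's idea. The first observation rests on the vanishing theorem for $L^2$ harmonic spinors of Gromov-Lawson \cite{GL}, which is also the surjectivity step of the Hilbert space method. Cutting a metric off to its model goes back to Schoen-Yau \cite{SY2}, and Herzlich \cite{H} used it to compare two definitions of mass. Lee and LeFloch \cite{LL} move Witten's boundary term to an annulus by cutting off the spinor, and evaluate it there by Clifford algebra. The radial estimate in Lemma \ref{limit}, needed only for rigidity, is an elementary substitute for the Hardy inequality.

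\section{Spinors on the end}

From now on $k\geq3$ and $\tau>\frac{k-2}{2}$. Our conventions are those of \cite{LM}. In particular, Clifford multiplication by a vector is skew-hermitian, and
\begin{equation}\label{cliff}
\re\lp v\cdot\phi,w\cdot\phi\rp=g(v,w)|\phi|^2 .
\end{equation}

A simply connected manifold with holonomy contained in $SU(m)$, $Sp(m)$, $G_2$ or $Spin(7)$ is spin and has a nonzero parallel spinor \cite{Wa}. Thus our hypothesis on $X$ covers all the fibers of \cite{D}. As a bundle with connection, the spinor bundle of $\RR^k\times X$ is a sum of copies of the pullback of that of $X$. So $\zg$ has a unit parallel spinor, and is therefore Ricci flat. Since $M_\infty$ is simply connected, $M$ and $\RR^k\times X$ induce the same spin structure on it.

We recall from \cite{BG} how to move spinors between two admissible metrics $\bg$ and $g$. Let $A$ be the positive $\bg$-symmetric endomorphism with $g(Av,Aw)=\bg(v,w)$. It takes $\bg$-orthonormal frames to $g$-orthonormal frames. The path $A^t$, $0\le t\le1$, determines a lift to spin frames, and hence a unitary map $\psi\mapsto\psi_g$ from $\bg$-spinors to $g$-spinors with
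\[
(v\cdot\psi)_g=Av\cdot\psi_g .
\]
This map is defined pointwise, and it is the identity wherever $g=\bg$.

Suppose that $\psi$ is a unit $\bg$-parallel spinor. Let $\nabla$, $\bar\nabla$ be the Levi-Civita connections of $g$, $\bg$. Both $A^{-1}\circ\nabla\circ A$ and $\bar\nabla$ preserve $\bg$. Their difference is $A^{-1}(\bar\nabla A)+A^{-1}(\nabla-\bar\nabla)A$, which is bounded by $C|\bar\nabla g|$. Their lifts to spinors differ by the image of this tensor under the spin representation. Consequently
\begin{equation}\label{almost}
|\nabla\psi_g|\leq C|\bar\nabla g|\leq C'r^{-\tau-1}.
\end{equation}
For large $r$ the constants depend only on $n$ and on the constants in (\ref{decay}).

\Def A {\em test spinor} for $(\bg,\psi)$ is a smooth spinor on $(M,g)$ of the form $\phi=\beta\psi_g+\xi$. Here $\xi$ has compact support, and $\beta$ is a fixed smooth function that is supported in the interior of $M_\infty$ and equals $1$ for large $r$.

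\medskip
By (\ref{almost}) and $2\tau+2>k$, every test spinor has $\nabla\phi$ and $D\phi$ in $L^2$. We write $\|\cdot\|$ for the $L^2$ norm on $M$.

\section{Proof of Theorem \ref{main}}

For a smooth spinor $\phi$ on a Riemannian spin manifold, put
\[
Q(\phi)=|\nabla\phi|^2+\frac R4|\phi|^2-|D\phi|^2 .
\]

\begin{lem}\label{lich}
$Q(\phi)$ vanishes outside the support of $\nabla\phi$. If this support is compact, then $\int Q(\phi)\,dv=0$.
\end{lem}

\begin{proof}
The divergence of the $1$-form $v\mapsto\re\lp\nabla_v\phi+v\cdot D\phi,\phi\rp$ is
\[
|\nabla\phi|^2-|D\phi|^2+\re\lp(D^2-\nabla^*\nabla)\phi,\phi\rp .
\]
This is $Q(\phi)$, by the Lichnerowicz formula $D^2=\nabla^*\nabla+R/4$ \cite{LM}. The form vanishes wherever $\nabla\phi$ does.
\end{proof}

Let $(M,g)$ be as in the theorem. Let $\bg$ be an admissible metric on $M_\infty$ with finite mass and with a unit parallel spinor $\psi$. The main case is $\bg=\zg$, whose mass is zero. We use two facts, proved in the next two sections. By Lemma \ref{formula}, $m(g)$ exists in $(-\infty,+\infty]$ and every test spinor for $(\bg,\psi)$ satisfies
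\begin{equation}\label{identity}
\omega_k\vol(X)\,\big(m(g)-m(\bg)\big)+\|D\phi\|^2=\|\nabla\phi\|^2+\frac14\int_MR\,|\phi|^2\,dv_g .
\end{equation}
By Lemma \ref{dense}, there are test spinors $\phi_j$ with $\|D\phi_j\|\to0$. The right hand side of (\ref{identity}) is nonnegative, so
\begin{equation}\label{compare}
m(g)\geq m(\bg).
\end{equation}
Taking $\bg=\zg$ gives $m(g)\geq0$.

\medskip
Suppose next that $(M,g)$ is isometric to $\RR^k\times X$. Then $g$ has a unit parallel spinor. Since $R=0$, its mass is finite by (\ref{identity}) with $\bg=\zg$. We may therefore apply (\ref{compare}) to the manifold $(\RR^k\times X,\zg)$, with $g|_{M_\infty}$ in the role of $\bg$. This gives $0=m(\zg)\geq m(g)$, so $m(g)=0$.

\medskip
Finally, suppose that $m(g)=0$. Take $\bg=\zg$ and let $\psi$ be any unit $\zg$-parallel spinor. Now (\ref{identity}) gives $\|\nabla\phi_j\|\leq\|D\phi_j\|\to0$. By Lemma \ref{limit}, $M$ has a parallel spinor $\Phi=\psi_g+O(r^{-\tau})$. The same argument applies to the unit $\zg$-parallel spinor $\partial_1\cdot\psi$, where $\partial_1=\partial/\partial x_1$. It yields a parallel spinor $\Phi'=A\partial_1\cdot\psi_g+O(r^{-\tau})$. Define a vector field $V$ on $M$ by
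\[
g(V,w)=\re\lp w\cdot\Phi,\Phi'\rp .
\]
It is parallel and $M$ is complete, so its flow exists for all time and consists of isometries. By (\ref{cliff}) and $A=I+O(r^{-\tau})$,
\[
V=\partial_1+O(r^{-\tau}).
\]
Choose $r_1>r_0$ so that $dx_1(V)\geq\frac12$ for $r\geq r_1$, and a point $p\in M_\infty$ with $x_1(p)>r_1$. The forward orbit of $p$ stays in $\{x_1>r_1\}$, and $x_1\to\infty$ along it. As $X$ is compact, this orbit contains points $p_j=(x^{(j)},y_j)$ with $|x^{(j)}|\to\infty$ and $y_j\to y\in X$.

For any fixed $L$, the $\zg$-ball of radius $10L$ about $p_j$ eventually lies in $M_\infty$, and $g-\zg$ tends to zero uniformly on these balls. For large $j$ and either metric, shortest curves between points within distance $2L$ of $p_j$ stay in this ball. Translating $x^{(j)}$ to the origin, we conclude that
\[
(M,g,p_j)\longrightarrow\big(\RR^k\times X,\zg,(0,y)\big)
\]
in the pointed Gromov-Hausdorff sense. But each $(M,g,p_j)$ is isometric to $(M,g,p)$ by the flow. Pointed Gromov-Hausdorff limits are unique among metric spaces whose closed balls are compact \cite[\S8.1]{BBI}. So there is a distance preserving bijection between $M$ and $\RR^k\times X$, and such a map is a smooth Riemannian isometry \cite{MS}. \qed

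\section{The range of the Dirac operator}

In this section and the next, $(M,g)$ satisfies the hypotheses of Theorem \ref{main}, and $(\bg,\psi)$ is as in Section 2.

\begin{lem}\label{dense}
The spinors $D\xi$, with $\xi$ smooth and compactly supported, are dense in $L^2$. In particular, there are test spinors $\phi_j$ for $(\bg,\psi)$ with $\|D\phi_j\|\to0$.
\end{lem}

\begin{proof}
Let $\eta\in L^2$ be orthogonal to every $D\xi$. Then $D\eta=0$ weakly, so $\eta$ is smooth by elliptic regularity. By completeness there are smooth compactly supported functions $\chi_j$ with $\sup|d\chi_j|\to0$ which are eventually $1$ on any given compact set. Lemma \ref{lich} and $R\geq0$ give
\[
\|\nabla(\chi_j\eta)\|\leq\|D(\chi_j\eta)\|=\|d\chi_j\cdot\eta\|\longrightarrow0 .
\]
Thus $\eta$ is parallel and $|\eta|$ is constant. Since $M$ has infinite volume, $\eta=0$. For the last assertion, choose $\xi_j$ with $D\xi_j\to-D(\beta\psi_g)$ in $L^2$.
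\end{proof}

The next lemma is used only when the mass is zero.

\begin{lem}\label{limit}
If there are test spinors $\phi_j$ for $(\zg,\psi)$ with $\|\nabla\phi_j\|\to0$, then $M$ has a parallel spinor $\Phi$ with $|\Phi-\psi_g|\leq Cr^{-\tau}$ on $M_\infty$.
\end{lem}

\begin{proof}
Write points of $M_\infty$ as $(r,z)$ with $z\in Z=S^{k-1}\times X$, and set
\[
f_j(z)=\Big(\int_{r_0}^\infty|\nabla\phi_j|^2(s,z)\,s^{k-1}\,ds\Big)^{1/2}.
\]
As $g$ and $\zg$ are uniformly equivalent, $f_j\to0$ in $L^2(Z)$. The spinor $\phi_j-\psi_g$ vanishes for large $r$, so we can integrate inward along rays:
\begin{equation}\label{ray}
|\phi_j-\psi_g|(r,z)\leq C\int_r^\infty\big(|\nabla\phi_j|+|\nabla\psi_g|\big)(s,z)\,ds\leq C'\big(f_j(z)+r^{-\tau}\big).
\end{equation}
The last step uses (\ref{almost}), the Cauchy-Schwarz inequality and $\int_{r_0}^\infty s^{1-k}ds<\infty$.

By (\ref{ray}), the $\phi_j$ are bounded in $L^2(B)$, where $B=\{r_0<r<2r_0\}$. On any compact connected smooth domain $K\supset B$ we have the Poincar\'e inequality
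\[
\|u\|_{L^2(K)}\leq C_K\big(\|du\|_{L^2(K)}+\|u\|_{L^2(B)}\big).
\]
Applied to $u=|\phi_j|$, for which $|du|\leq|\nabla\phi_j|$, it shows that the $\phi_j$ are bounded in $H^1(K)$. By Rellich's theorem we may pass to a subsequence that converges in $L^2_{\rm loc}(M)$ and almost everywhere to a spinor $\Phi$, and along which $f_j\to0$ almost everywhere. Then $\nabla\Phi=0$ weakly, so $\Phi$ is smooth and parallel. Letting $j\to\infty$ in (\ref{ray}) gives the estimate.
\end{proof}

\section{The mass formula}

We first recall that $\dv_{\zg}U(g)$ is the linear part of the scalar curvature. Let $g=\zg+h$ be any admissible metric. The tensor $\Gamma=\nabla-\zn$ is
\[
\Gamma^c_{ab}=\tfrac12g^{cd}\big(\zn_ah_{bd}+\zn_bh_{ad}-\zn_dh_{ab}\big).
\]
Since $\zg$ is Ricci flat, the Ricci tensor of $g$ is
\[
\Ric_{ab}=\zn_c\Gamma^c_{ab}-\zn_a\Gamma^c_{cb}+\Gamma^c_{cd}\Gamma^d_{ab}-\Gamma^c_{ad}\Gamma^d_{cb}.
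\]
Taking the trace gives $R=\zn_a(\zn_bh_{ab}-\zn_ah_{bb})+O(|h||\zn\zn h|+|\zn h|^2)$. No derivatives are commuted here, so the curvature tensor of $X$, which does not decay, never appears. Hence
\begin{equation}\label{linear}
R\,dv_g=\big(\dv_{\zg}U(g)+O(r^{-2\tau-2})\big)\,dv_{\zg}.
\end{equation}
Again, for large $r$ the constant depends only on $n$ and on the constant in (\ref{decay}).

\begin{lem}\label{formula}
The limit $m(g)$ exists in $(-\infty,+\infty]$, and {\rm(\ref{identity})} holds for every test spinor $\phi$ for $(\bg,\psi)$.
\end{lem}

\begin{proof}
Fix a smooth $\chi:\RR\to[0,1]$ that equals $1$ near $(-\infty,1]$ and $0$ near $[2,\infty)$. Let $\rho$ be so large that $\phi=\psi_g$ for $r\geq\rho/2$. Put $\Omega_\rho=M\setminus\{r>\rho\}$ and $N_\rho=\{\rho\leq r\leq2\rho\}$. Define a smooth metric $g_\rho$ and a smooth $g_\rho$-spinor $\phi_\rho$ on $M$ as follows. On $\Omega_\rho$ they are $g$ and $\phi$, while for $r\geq\rho$
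\[
g_\rho=\chi(r/\rho)\,g+\big(1-\chi(r/\rho)\big)\,\bg,\qquad\phi_\rho=\psi_{g_\rho}.
\]
For $r\geq2\rho$ we have $g_\rho=\bg$ and $\phi_\rho=\psi$, which is parallel. So Lemma \ref{lich} for the metric $g_\rho$ gives
\begin{equation}\label{balance}
\int_{\Omega_\rho}Q(\phi)\,dv_g=-\int_{N_\rho}Q(\phi_\rho)\,dv_{g_\rho}.
\end{equation}

The first and second $\zn$-derivatives of $\chi(r/\rho)$ are $O(\rho^{-1})$ and $O(\rho^{-2})$, and they are supported in $N_\rho$. Thus $g_\rho$ satisfies (\ref{decay}) with a constant independent of $\rho$. On $N_\rho$ we have $|\phi_\rho|=1$, and by (\ref{almost}) the two derivative terms in $Q(\phi_\rho)$ are $O(\rho^{-2\tau-2})$. By (\ref{linear}), therefore,
\[
Q(\phi_\rho)\,dv_{g_\rho}=\big(\tfrac14\dv_{\zg}U(g_\rho)+O(\rho^{-2\tau-2})\big)\,dv_{\zg}\qquad\text{on }N_\rho .
\]
The annulus has volume $O(\rho^k)$. The metric $g_\rho$ equals $g$ near its inner boundary and $\bg$ near its outer boundary. The divergence theorem turns (\ref{balance}) into
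\[
\int_{\Omega_\rho}Q(\phi)\,dv_g=\tfrac14F_g(\rho)-\tfrac14F_{\bg}(2\rho)+O(\rho^{k-2-2\tau}).
\]
Let $\rho\to\infty$. The error tends to zero, and $\frac14F_{\bg}(2\rho)\to\omega_k\vol(X)\,m(\bg)$. Since $\nabla\phi$ and $D\phi$ are in $L^2$ and $R\geq0$, the left hand side tends to $\int_MQ(\phi)\,dv_g\in(-\infty,+\infty]$. Both assertions follow.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Further ends and Kaluza-Klein spin structures}

The compactness of $M_0$ was never used. Test spinors vanish outside the union of $M_\infty$ and a compact set, and the metric is modified only on $M_\infty$. So the proof applies as written to a complete connected spin manifold with $R\geq0$ that has one admissible end and arbitrary other ends. In particular, it covers the extension to several ends noted in \cite{D}. For asymptotically Euclidean ends this generality is known from \cite{BC} and \cite{CZ}.

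Simple connectivity of $X$ served only to match spin structures. For a general closed connected $X$, assume instead that $\zg$ has a nonzero parallel spinor for the spin structure that $M$ induces on $M_\infty$. Then the proofs that $m(g)\geq0$, and that $m(g)=0$ forces $M$ to be $\RR^k\times X$, are unchanged. Some such assumption is necessary. As discussed in \cite[\S5]{D}, following \cite{Wi2} and \cite{BH}, there are scalar flat metrics on $\RR^2\times S^2$ that are asymptotic to $\RR^3\times S^1$ and have negative mass. There the circle inherits the spin structure without parallel spinors, so no test spinor exists.

\end{document}
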